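\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Cocompact lattices in $\SL_n(\R)$, $n\geq 5$, are not Howson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is Howson if any two of its finitely generated subgroups have finitely generated intersection. We show that no cocompact lattice in $\SL_n(\R)$ or $\SL_n(\C)$, $n\geq 5$, is Howson. The same holds for every irreducible cocompact lattice in a higher rank group which has one of these groups, or $\SU(p,q)$ with $p\geq 4$ and $q\geq1$, as a factor. This includes lattices defined by division algebras of prime degree, in which every noncentral element has abelian centraliser.
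\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite centre and no compact factors. By a \emph{higher rank lattice} we mean an irreducible lattice in such a group $G$ of real rank at least two.

This paper is about intersections of subgroups of cocompact higher rank lattices. A group is called \emph{Howson} if $H\cap K$ is finitely generated whenever $H$ and $K$ are finitely generated subgroups. It is called \emph{coherent} if its finitely generated subgroups are finitely presented.

Free groups are Howson \cite{How54}, and so are Fuchsian groups, by work of Greenberg \cite{Gre60}. The basic group which is not Howson is $F_2\times\Z$ \cite{Mol68}. Fundamental groups of fibred hyperbolic $3$-manifolds are not Howson either \cite{Jaco}, so Agol's virtual fibring theorem \cite{Agol13} decides the question for cocompact lattices in $\SL_2(\C)$. Many higher rank lattices, such as $\SL_n(\Z)$ for $n\geq4$, contain $F_2\times\Z$. Ye and Zhang \cite{YZ26} recently showed that $\SL_3(\Z)$ is not Howson.

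The lattices that resist arguments of this kind come from central division algebras of prime degree $n$. They are the arithmetic subgroups of the norm one group, or of a special unitary group, of the algebra. Such lattices are cocompact and have no nontrivial unipotent elements. Every noncentral element generates a maximal subfield, so there is no subgroup $F_2\times\Z$. Nor can one pass to a lattice in a smaller semisimple group, since the proper connected subgroups of the underlying algebraic group are tori (see \cite{GG09}). We know of no published result on the Howson property for a higher rank lattice of this kind.

We prove the following theorem, which makes no assumption on the arithmetic structure.

\begin{theorem}\label{main}
Let $\Gamma<G$ be a cocompact higher rank lattice. Suppose that some simple factor of $G$ is locally isomorphic to $\SL_n(\R)$ or $\SL_n(\C)$ with $n\geq5$, or to $\SU(p,q)$ with $p\geq4$ and $q\geq1$. Then $\Gamma$ is not Howson. More precisely, $\Gamma$ has two finitely generated subgroups, one of them free, whose intersection is not finitely generated.
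\end{theorem}

For odd $n$ the real forms of $\SL_n(\C)$ are $\SL_n(\R)$ and the groups $\SU(p,q)$, so we get:

\begin{corollary}
Let $\Gamma<G$ be a higher rank lattice defined by a division algebra of prime degree $n\geq5$. Then $\Gamma$ is not Howson, except possibly when $n=5$ and every simple factor of $G$ is locally isomorphic to $\SU(3,2)$.
\end{corollary}

We construct a reflection group $W$ of $\HH^4$ which is not Howson, and we show that a small perturbation of a finite-index subgroup of $W$ lies in $\Gamma$. The first step depends on the incoherence criterion of Fisher, Linton and S\'anchez-Peralta \cite{FLS26}. The second follows the strategy of Bowen \cite{Bow09}, who proved the corresponding perturbation theorem for free groups by turning Haar measure into an integer solution of a system of matching equations. Surface subgroups of cocompact lattices were found by Kahn and Markovic \cite{KM12} and by Kahn, Labourie and Mozes \cite{KLM24}. Our group $W$ has positive Euler characteristic, and the main work is to keep its many relations under perturbation. We add the reflections one at a time, each with an error much larger than all the previous ones.

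The method does not cover $\SU(3,2)$ or division algebras of degree $3$. In particular, we do not know whether a cocompact lattice in $\SL_3(\R)$ can be Howson.

\section{A reflection group}\label{sec:W}

Here we build the group $W$ and show that it is not Howson. We identify the isometry group of $\HH^4$ with the group $\mathrm{O}^+(4,1)$ acting on $V=\R^{4,1}$.

Let $(W,S)$ be a Coxeter system, and write $m_{st}$ for the order of $st$ and $W_T$ for the subgroup generated by $T\subset S$. If $S$ is linearly ordered, $T_m(s)$ denotes the set of all $t<s$ with $m_{st}=m$.

\begin{proposition}\label{prop:W}
There is a finite ordered set $S$ of reflections of $\HH^4$, with unit normal vectors $e_s\in V$, which is a Coxeter generating set of a convex cocompact group $W$ with the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] All $m_{st}$ with $s\ne t$ lie in $\{2,6,\infty\}$. For each $s$, the elements of $T_2(s)$ commute, and $m_{tt'}=\infty$ whenever $t\in T_6(s)$ and $t'\in T_2(s)\cup T_6(s)$ are distinct.
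\item[\textnormal{(ii)}] For each $s$, the vectors $e_t$ with $t\in\{s\}\cup T_2(s)\cup T_6(s)$ are linearly independent.
\item[\textnormal{(iii)}] $\chi(W)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the upper half-space model. To $p\in\R^3$ we attach the reflection in the hemisphere with centre $p$ and radius $1/\sqrt2$. Its normal vector $e_p$ is the image of $(1,p,|p|^2)$ under a fixed linear isomorphism, and
\[
\langle e_p,e_q\rangle=1-|p-q|^2 .
\]
Thus two hemispheres meet at angle $\pi/2$ if $|p-q|^2=1$, meet at angle $\pi/6$ if $|p-q|^2=1+\sqrt3/2$, and have disjoint closures if $|p-q|^2>2$. In the first two cases we call $p$ and $q$ \emph{adjacent}.

Define $k>0$ by $k^2+1/9=1+\sqrt3/2$, so that $k^2>7/4$, and put
\[
u=(1,0,0),\quad v=(\tfrac13,k,0),\quad a=(\tfrac12,0,\tfrac{\sqrt3}{2}),\quad b=(-\tfrac13,\tfrac k2,\tfrac{k\sqrt3}{2}).
\]
Let $\mathcal L=\Z u+\Z v+\Z(a+b)$ and $\mathcal P=\mathcal L\cup(\mathcal L+a)$. The set $\mathcal P$ is a union of rows $p+\Z u$. The rows form horizontal layers, and consecutive layers differ alternately by $a$ and by $b$. The squared distance between two distinct points of $\mathcal P$ is
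\begin{itemize}
\item $1$ or at least $4$, if they lie in the same row;
\item $1$ or at least $3$, if their rows differ by $\pm a$;
\item $k^2+1/9$ or at least $k^2+4/9>2$, if their rows differ by $\pm v$, $\pm b$ or $\pm(b-v)$;
\item at least $k^2+3/4>2$ in all other cases.
\end{itemize}
Let $S$ be the set of points of $\mathcal P$ in a large ball, ordered by their first coordinate, with ties broken arbitrarily. The region above all the hemispheres is a Coxeter polyhedron. Hence the reflections generate a discrete Coxeter group $W$ with labels $2,6,\infty$, having this polyhedron as a fundamental domain \cite{Vin85}.

The points of $\mathcal P$ which are adjacent to $p\in\mathcal L$ and have smaller first coordinate are $p+q_1,\dots,p+q_4$, where
\[
q_1=(-1,0,0),\quad q_2=(-\tfrac12,0,\tfrac{\sqrt3}{2}),\quad q_3=(-\tfrac13,-k,0),\quad q_4=(-\tfrac13,\tfrac k2,-\tfrac{k\sqrt3}{2}).
\]
For $p\in\mathcal L+a$ the same holds with the sign of the last coordinate changed. The label is $2$ for $q_1,q_2$ and $6$ for $q_3,q_4$. We have $|q_1-q_2|=1$. No other two of the four points are adjacent, because the first coordinates of adjacent points differ by $1$, $1/2$ or $1/3$. This proves (i).

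Up to scaling, the only linear relation among the $q_i$ is
\[
2q_4+q_3+2kq_2-(1+k)q_1=0.
\]
The same combination of the numbers $|q_i|^2$ equals $3(1+\sqrt3/2)+k-1\neq0$. This proves (ii).

By (i), every set of pairwise adjacent points of $S$ generates a finite group. The Euler characteristic $\chi(W)$ is the sum of $(-1)^{|T|}/|W_T|$ over all such sets $T$, including the empty one \cite{Davis}. Group the terms by the largest element $s$ of $T$. Unless $s$ is near the boundary of the ball, it contributes
\[
-\frac12+\frac24+\frac2{12}-\frac18=\frac1{24}.
\]
So (iii) holds when the ball is large enough.

Finally, the closure of the polyhedron in $\HH^4\cup\partial\HH^4$ is compact. The faces through any one of its points generate a finite group, and the translates of the closure under this finite group cover a neighbourhood of the point. So the closure misses the limit set, and $W$ is convex cocompact.
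\end{proof}

Fix $s\in S$, let $T=\{t\in S: t<s\}$, and abbreviate $T_m=T_m(s)$. The Coxeter presentation gives a splitting
\begin{equation}\label{eq:split}
W_{T\cup\{s\}}=W_T*_LA,\qquad L=W_{T_2\cup T_6},\quad A=W_{T_2\cup T_6\cup\{s\}}.
\end{equation}
By Proposition~\ref{prop:W}(i), the group $A$ is the amalgam over $\langle s\rangle$ of the finite groups
\begin{equation}\label{eq:A}
J=W_{T_2}\times\langle s\rangle\qquad\text{and}\qquad D_t=\langle s,t\rangle,\quad t\in T_6.
\end{equation}
In particular $A$ and $L$ are virtually free.

We need the following consequence of \cite[Theorem 1.2]{FLS26}.

\begin{theorem}[Fisher--Linton--S\'anchez-Peralta]\label{thm:FLS}
A coherent, virtually RFRS group of rational cohomological dimension at most $2$ has vanishing second $L^2$-Betti number.
\end{theorem}

\begin{proposition}\label{prop:notHowson}
The group $W$ has two finitely generated subgroups, one of them virtually free, whose intersection is not finitely generated.
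\end{proposition}

\begin{proof}
Coxeter groups are virtually special \cite{HW10}, hence virtually RFRS \cite{Agol08}. Induction and the Mayer--Vietoris sequence of \eqref{eq:split} give $\mathrm{cd}_\Q W\leq2$. As $W$ is infinite, $b_2^{(2)}(W)\geq\chi(W)>0$. By Theorem~\ref{thm:FLS}, $W$ is not coherent.

Suppose that the proposition is false. We show by induction that all the groups $W_{T\cup\{s\}}$ in \eqref{eq:split} are coherent, using the argument of Karrass and Solitar \cite{KS70}. A finitely generated subgroup $H<W_{T\cup\{s\}}$ acts cocompactly on a subtree of the Bass--Serre tree. Its edge stabilisers are intersections of $H$ with conjugates of $L$, so they are finitely generated by assumption. Hence the vertex stabilisers are finitely generated. They lie in conjugates of the coherent groups $W_T$ and $A$, so they are finitely presented, and then so is $H$. Thus $W$ is coherent, a contradiction.
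\end{proof}

\section{Hexagons}\label{sec:hex}

The purpose of this section is to perturb one reflection $s$ at random, in a way that is compatible with all the relations $(ts)^6=1$, $t\in T_6(s)$, and stays so when the elements $t$ are slightly changed.

In Sections~\ref{sec:hex} and~\ref{sec:finite} we take $G=G_1\times G_2$, where $G_2$ is connected, semisimple and adjoint, and $G_1$ is $\PGL_n(\R)$ or $\PGL_n(\C)$ with $n\geq5$, or $\mathrm{PU}(p,q)$ with $p\geq4$ and $q\geq1$. Thus $G$ may have two components. We embed $\mathrm{O}^+(4,1)$ in $G_1$ by $g\mapsto g\oplus\mathrm{Id}$. Let $\Gamma<G$ be a torsion-free cocompact lattice such that
\begin{equation}\label{eq:H1}
Y=\Gamma\backslash G\quad\text{satisfies}\quad H^1(Y;\R)=0 .
\end{equation}
The group $G$ acts on $Y$ on the right, preserving a probability measure $\mu$. We fix a Riemannian distance $d$ on $Y$. By compactness there is a neighbourhood of $1$ in $G$ whose nontrivial elements fix no point of $Y$.

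A \emph{circulation} is a finite signed measure on $Y^2$ whose two marginals are equal. If $F$ is a finite signed measure on $Y^6$, let $\partial F$ be the sum of its images under the six maps $(x_0,\dots,x_5)\mapsto(x_j,x_{j+1})$, $j\in\Z/6$. This is a circulation. We identify absolutely continuous measures with their densities, and $\|\cdot\|$ denotes the supremum norm of a density.

Fix $s\in S$, and choose a Euclidean norm on the Lie algebra $\g$ of $G$ which is invariant under the finite group $J$. Let $B_\rho\subset\g$ be the open ball of radius $\rho$, and put $\sigma=-\Ad(s)$. Call a function on $\g$ \emph{symmetric} if it is invariant under $\sigma$ and under $\Ad(a)$ for all $a\in T_2$. For $t\in T_6$ and small $\eps>0$, set
\[
E_\rho=E_\rho^t=\{(x,\;x\,ts\,e^{\eps X}) : x\in Y,\ X\in B_\rho\}\subset Y^2\qquad(\rho\leq2).
\]
We call these pairs \emph{edges}, and $X$ is the \emph{coordinate} of the edge. We will prove:

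\begin{theorem}\label{thm:hex}
There is $\kappa>0$ such that, for every sufficiently small $\eps>0$, there is a continuous symmetric probability density $\eta$ on $\g$, vanishing outside $B_1$, with the following property. For $t\in T_6$ let $z_t$ be the law of $(x,\,x\,ts\,e^{\eps X})$, where $x$ and $X$ are independent with laws $\mu$ and $\eta$. If $z\geq0$ is a circulation which vanishes outside $E^t_{1+\kappa}$, and $\|z-z_t\|$ is small enough, then $z=\partial F$ for a positive measure $F$ on $Y^6$.
\end{theorem}

We first decompose $z_t$ itself, which is a problem in $G$, and then deal with nearby circulations. Both steps start from an approximate solution and remove the error with a small signed correction. This way of proceeding is familiar from fractional decompositions of graphs \cite{BKLMO}.

For $t\in T_6$ let $\Lambda_t\subset\g^*$ be the space of functionals that change sign under both $\Ad(s)$ and $\Ad(t)$. For a bounded, compactly supported function $e$ on $\g$, define $m_t(e)\in\Lambda_t^*$ by $m_t(e)(\lambda)=\int\lambda e$.

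\begin{lemma}\label{lem:rep}
\textnormal{(i)} For $t\in T_6$, the operator $\Ad(ts)$ has no negative eigenvalue.

\textnormal{(ii)} There is a linear map $h$ from $\bigoplus_{t\in T_6}\Lambda_t^*$ to the continuous symmetric functions supported in $B_{1/2}$, such that $m_t(h(y))=y_t$ for all $y=(y_t)$ and all $t$.
\end{lemma}

\begin{proof}
As an $\mathrm{O}^+(4,1)$-module, $\g$ is a sum of copies of $\R$, $V$, $\bigwedge^2V$ and the traceless part of $\mathrm{Sym}^2V$. The element $ts$ rotates a plane in $V$ by $\pi/3$. So its eigenvalues on $\g$ are among $e^{ij\pi/3}$, $|j|\leq2$, which gives (i).

Since $e_s$ and $e_t$ are neither proportional nor orthogonal, the only vectors in the four modules which change sign under both $s$ and $t$ are the multiples of $e_s\wedge e_t$. If $v\in V$ is orthogonal to $e_s$ and to $e_a$ for all $a\in T_2$, then $e_s\wedge v$ is fixed by $\sigma$ and by $T_2$, and
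\[
\langle e_s\wedge v,\,e_s\wedge e_t\rangle=\langle v,e_t\rangle .
\]
By Proposition~\ref{prop:W}(ii) these numbers, for $t\in T_6$, can be prescribed freely. Hence evaluation maps the space of vectors $X\in\g$ fixed by $\sigma$ and $T_2$ onto $\bigoplus_t\Lambda_t^*$. For a small such $X$, a radial bump function of integral one centred at $X$ is symmetric, and its integral against any $\lambda\in\g^*$ is $\lambda(X)$. Linear combinations of these functions give $h$.
\end{proof}

Fix $t\in T_6$, and put $r=ts$ and $R=\Ad(r)$. Let $H_\eps\subset B_2^6$ be the set of solutions of
\begin{equation}\label{eq:hex}
re^{\eps X_0}\,re^{\eps X_1}\cdots re^{\eps X_5}=1 .
\end{equation}
Since $r^6=1$, the left side equals $e^{\eps RX_0}e^{\eps R^2X_1}\cdots e^{\eps R^6X_5}$. Hence, as $\eps\to0$, the manifolds $H_\eps$ converge smoothly to
\[
H_0=\{(X_j)\in B_2^6 : X_0+RX_1+\dots+R^5X_5=0\},
\]
and each of them is a graph over any five of the coordinates. Inverting \eqref{eq:hex} and conjugating by $t$, we see that $H_\eps$ is preserved by the \emph{reversal}
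\[
(X_0,\dots,X_5)\mapsto(\sigma X_5,\dots,\sigma X_0).
\]
Densities on $H_\eps$ refer to the Riemannian volume, which is invariant under reversal. For a measure $F$ on $H_\eps$, we write $\partial F$ for the sum of its six marginals on $\g$.

By Lemma~\ref{lem:rep}(i) the operator $1+R$ is invertible, so
\begin{equation}\label{eq:alt}
1-R+R^2-R^3+R^4-R^5=0 .
\end{equation}
In other words, $(X,-X,X,-X,X,-X)\in H_0$ for all $X\in B_2$. The next lemma says that $X$ can also be completed by strictly shorter vectors. We write $\rho_i=1-i\kappa$.

\begin{lemma}\label{lem:complete}
If $\kappa\in(0,1/10)$ is small enough, there are continuous maps $c_1,\dots,c_5\colon\overline B_{1+\kappa}\to B_{\rho_5}$ with $(X,c_1(X),\dots,c_5(X))\in H_0$ for all $X$.
\end{lemma}

\begin{proof}
Let $C=R\overline B_1+\dots+R^5\overline B_1$, a centrally symmetric convex body. By \eqref{eq:alt}, every $X\in\overline B_1$ equals $\sum_{j=1}^5R^j(-1)^{j+1}X$ and lies in $C$. Suppose that $X$ is on the boundary of $C$, with supporting functional $\xi\neq0$. Then $\xi R^j$ attains its maximum on $\overline B_1$ at $(-1)^{j+1}X$. It follows that $\xi R^2$ is a negative multiple of $\xi R$, contrary to Lemma~\ref{lem:rep}(i). So $\overline B_1$ lies in the interior of $C$.

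Therefore, for small $\kappa$, each $X\in\overline B_{1+\kappa}$ has a completion in $B_{\rho_5}^5$. Completions can be chosen continuously near any given $X$, and they form a convex set. A partition of unity finishes the proof.
\end{proof}

We fix one $\kappa$ that works for all $t\in T_6$, and put $U=B_{\rho_1}$. Given $X_0\in\overline B_{1+\kappa}$, define its \emph{random completion} as follows. Put $X_j=c_j(X_0)+\xi_j$ for $1\leq j\leq4$, where the $\xi_j$ are independent and have a fixed smooth density of very small support, and solve \eqref{eq:hex} for $X_5$. For small $\eps$ we have $X_1,\dots,X_5\in B_{\rho_4}$. If $\ell$ is a bounded density on $B_{1+\kappa}$, random completion produces a measure $K\ell$ on $H_\eps$ with
\begin{equation}\label{eq:K}
\|K\ell\|=O(\|\ell\|),\qquad\partial K\ell=\ell+M_\eps\ell .
\end{equation}
Here $M_\eps\ell$ is supported in $B_{\rho_4}$, and $M_\eps$ is an integral operator whose kernel is jointly continuous in its two variables and in $\eps\geq0$. Up to the end of the proof of Proposition~\ref{prop:eta}, implied constants do not depend on $\eps$.

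\begin{lemma}\label{lem:correct}
Let $\eps$ be small and let $e$ be a bounded $\sigma$-invariant function on $U$. Then there are a signed measure $F$ on $H_\eps\cap U^6$ and $y\in\Lambda_t^*$ such that
\[
\partial F=e-h(y),\qquad\|F\|=O(\|e\|),\qquad y=m_t(e)+O(\eps\|e\|).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the space of $\sigma$-invariant $\varphi\in L^1(U)$ with $\int\varphi\,h(y)=0$ for all $y\in\Lambda_t^*$. Write $\Sigma\varphi=\sum_j\varphi(X_j)$. We claim that, for small $\eps$,
\begin{equation}\label{eq:poincare}
\|\varphi\|_{L^1(U)}=O\big(\|\Sigma\varphi\|_{L^1(H_\eps\cap U^6)}\big)\qquad\text{for all }\varphi\in\Phi .
\end{equation}

If not, there are $\eps_i\to0$ and $\varphi_i\in\Phi$ of norm one such that $\Sigma\varphi_i\to0$ in $L^1(H_{\eps_i}\cap U^6)$. Averaging over random completions gives $\varphi_i+M_{\eps_i}^*\varphi_i\to0$ in $L^1(U)$. The functions $M_{\eps_i}^*\varphi_i$ are uniformly bounded and equicontinuous. So a subsequence of $(\varphi_i)$ converges in $L^1$ to a uniformly continuous $\varphi\in\Phi$ of norm one. The marginals of the volume on $H_\eps$ have uniformly bounded densities, so $\Sigma\varphi=0$ on $H_0\cap U^6$.

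Complete any $X_0\in U$ to a point of $H_0\cap U^6$. For small $Z,Z'\in\g$, replacing its first three coordinates by
\[
X_0+Z+Z',\qquad X_1-R^{-1}Z,\qquad X_2-R^{-2}Z'
\]
gives another such point. Taking the mixed difference in $Z$ and $Z'$, we find
\[
\varphi(X_0+Z+Z')-\varphi(X_0+Z)-\varphi(X_0+Z')+\varphi(X_0)=0 .
\]
Hence $\varphi$ is affine. The points $(Z,-R^{-1}Z,0,0,0,0)$ show that it is linear and $R$-invariant. Being also $\sigma$-invariant, it belongs to $\Lambda_t$. But then $y(\varphi)=\int\varphi\,h(y)=0$ for all $y\in\Lambda_t^*$, so $\varphi=0$. This contradiction proves \eqref{eq:poincare}.

By \eqref{eq:poincare} and the Hahn--Banach theorem, there is $F$ with $\|F\|=O(\|e\|)$ and $\int\Sigma\varphi\,dF=\int\varphi e$ for all $\varphi\in\Phi$. After averaging $F$ with its reversal, $\partial F$ is $\sigma$-invariant. The function $e-\partial F$ annihilates $\Phi$, so it equals $h(y)$ for some $y\in\Lambda_t^*$. Finally, each $\lambda\in\Lambda_t$ is $R$-invariant, so $\Sigma\lambda$ vanishes on $H_0$ and is $O(\eps|\lambda|)$ on $H_\eps$. Thus $m_t(e)-y=m_t(\partial F)=O(\eps\|e\|)$.
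\end{proof}

We can now find one density that suits all $t\in T_6$ at once. Note that $H_\eps$ depends on $t$.

\begin{proposition}\label{prop:eta}
For every sufficiently small $\eps>0$ there is a continuous symmetric probability density $\eta$, positive on $B_1$ and zero elsewhere, such that for each $t\in T_6$ we have $\eta=\partial F_t$, where $F_t$ is a positive measure on $H_\eps$ whose density is bounded, and bounded away from zero on $H_\eps\cap U^6$.
\end{proposition}

\begin{proof}
Choose a continuous radial function $\eta_0$, positive on $B_1$ and zero elsewhere. Choose a continuous radial $\beta\geq0$, equal to $1$ on $U$ and compactly supported in $B_1$. For each $t$, let $P_\eps$ be the measure on $H_\eps$ with density $\prod_j\beta(X_j)$. As $\eps\to0$, the function $\partial P_\eps$ converges uniformly to the continuous even function $\partial P_0$. Fix $\tau>0$ such that $f=\eta_0-\tau\,\partial P_0$ is positive on $B_1$ for each $t$.

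Let $\theta>0$ be small; the implied constants below do not depend on it. Distribute $X_0$ with density $\frac16\max(f-\theta,0)$. Put $X_j=(-1)^jX_0+\xi_j$ for $1\leq j\leq4$, with independent smooth noise $\xi_j$, and solve \eqref{eq:hex} for $X_5$. This defines a positive measure $P'$ on $H_\eps$ with bounded density. As $\eps$ and the support of the noise shrink to zero, the map $X_0\mapsto X_5$ tends to $-\mathrm{id}$ in the $C^1$ topology, by \eqref{eq:alt}. Since $f$ is even, $\partial P'$ then tends uniformly to $\max(f-\theta,0)$, with support in a fixed compact subset of $B_1$. The function
\[
\eta_0-\tau\,\partial P_0-\max(f-\theta,0)=\min(f,\theta)
\]
is positive on $B_1$. Hence, for small noise and small $\eps$, the remainder
\[
\ell=\eta_0-\tau\,\partial P_\eps-\partial P'\qquad\text{satisfies}\qquad 0\leq\ell\leq2\theta .
\]
Let $F_t'$ be the average of $\tau P_\eps+P'+K\ell$ and its reversal. This measure is positive, with density at least $\tau$ on $H_\eps\cap U^6$. By \eqref{eq:K} we have $\partial F'_t=\eta_0-e_t$, where $e_t$ is $\sigma$-invariant, is supported in $U$, and satisfies $\|e_t\|=O(\theta)$.

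Apply Lemma~\ref{lem:correct} to $e_t$ and to a basis of the image of $h$, and take linear combinations. We obtain $F''_t(y)$ and $\alpha_t(y)\in\Lambda_t^*$, depending affinely on $y\in\bigoplus_t\Lambda^*_t$, such that
\[
\partial F''_t(y)=e_t+h(y)-h(\alpha_t(y)),\qquad\|F''_t(y)\|=O(\theta+|y|).
\]
The affine map $y\mapsto(\alpha_t(y))_t$ has constant term $O(\theta)$ and linear part $\mathrm{id}+O(\eps)$. So it vanishes at some $y=O(\theta)$. For this $y$, put
\[
\eta=\eta_0+h(y),\qquad F_t=F_t'+F''_t(y).
\]
Then $\partial F_t=\eta$ for all $t$. If $\theta$ was chosen small enough, $\eta$ is positive on $B_1$ and $F_t\geq\tau/2$ on $H_\eps\cap U^6$. It remains to divide by $\int\eta$.
\end{proof}

We return to $Y$. From now on $\eps$ is fixed and small, and constants may depend on it. A \emph{$\rho$-hexagon} is a tuple $(x_0,\dots,x_5)\in Y^6$ with $(x_j,x_{j+1})\in E_\rho$ for all $j\in\Z/6$. The coordinates of its edges satisfy \eqref{eq:hex}, because the left side of \eqref{eq:hex} is close to $1$ and fixes $x_0$. So the open set of $\rho$-hexagons is diffeomorphic to $Y\times(H_\eps\cap B_\rho^6)$, and random completion makes sense for edges in $E_{1+\kappa}$. The vertices of a hexagon lie in one component of $Y$, as $r$ is in the identity component of $G$. They are distinct, as $\eps$ is small and $\langle r\rangle$ acts freely on $Y$.

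The next lemma is the only place where \eqref{eq:H1} is used.

\begin{lemma}\label{lem:circ}
Every bounded circulation $e$ which vanishes outside $E_{\rho_4}$ equals $\partial F$ for a signed measure $F$ on the set of $\rho_1$-hexagons, with $\|F\|=O(\|e\|)$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ such that moving the ends of an edge in $E_1$ by less than $2\gamma$ changes its coordinate by less than $\kappa$. Call two points \emph{close} if their distance is less than $2\gamma$. Let $\gamma'>0$ be much smaller than $\gamma$.

We begin with a finite statement. Let $\mathcal V$ be a finite $\gamma'$-dense family of points of $Y$, with repetitions allowed. Make it a directed graph using the edges in $E_{\rho_3}$. \emph{Every real $1$-cycle of this graph is a linear combination of boundaries of $\rho_2$-hexagons with vertices in $\mathcal V$.}

To see this, let $\varphi$ be a function on the edges in $E_{\rho_2}$ with ends in $\mathcal V$, whose sum around each such hexagon is zero. By duality it suffices to show that $\varphi$ is a coboundary on the graph. Let $(x,y)$ be an edge of the graph, and let $x',y'\in\mathcal V$ be close to $x,y$. Complete $(x,y)$ with five edges in $E_{\rho_4}$, and move the four new vertices to nearby points $x_2,\dots,x_5\in\mathcal V$. Then $(y,x_2)\in E_{\rho_3}$. We have four $\rho_2$-hexagons, which start with $x$ or $x'$, followed by $y$ or $y'$ and by $x_2,\dots,x_5$. Comparing them gives
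\begin{align}
\varphi(x,y)-\varphi(x',y)&=\varphi(x,y')-\varphi(x',y'),\label{eq:sw1}\\
\varphi(x,y)-\varphi(x,y')&=\varphi(y',x_2)-\varphi(y,x_2).\label{eq:sw2}
\end{align}
For each $x$, the set $\{y:(x,y)\in E_{\rho_3}\}$ is the image of a Euclidean ball under a uniformly bi-Lipschitz map. Since $\gamma'\ll\gamma$, any two out-neighbours of $x$ are joined by a chain of out-neighbours in which consecutive points are close. By \eqref{eq:sw1}, for close $x,x'$ the number
\[
\vartheta(x,x')=\varphi(x,y)-\varphi(x',y)
\]
does not depend on the out-neighbour $y$ of $x$. Pairwise close points have a common out-neighbour, so $\vartheta$ is a \v Cech $1$-cocycle for the cover of $Y$ by the $\gamma$-balls around $\mathcal V$. The first \v Cech cohomology of an open cover injects into $H^1(Y;\R)=0$. Therefore $\vartheta(x,x')=\psi(x')-\psi(x)$ for a function $\psi$ on $\mathcal V$.

By \eqref{eq:sw2}, the quantity $\varphi(x,y)-\psi(y)+\psi(x)$ does not depend on the out-neighbour $y$ of $x$. By the definition of $\vartheta$, it takes the same value at close points $x$. So it is constant on each component of $Y$. Summing around a $\rho_3$-hexagon in that component shows that the constant is zero. The finite statement follows.

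Now partition $Y$ into finitely many Borel sets $Y_i$ of positive measure and diameter less than $\gamma'$. Pick a point in each $Y_i$, and take two copies $v_i$, $v_i'$ of it. The graph on the $v_i$ is connected over each component of $Y$, and we choose a base vertex in each. Let $\pi_i$ be a path from the base vertex to $v_i'$ whose other vertices are unprimed, regarded as a $1$-chain. If $Y_i\times Y_j$ meets $E_{\rho_4}$, then
\[
\pi_i+(v_i',v_j')-\pi_j
\]
is a $1$-cycle in the graph formed by $v'_i$, $v'_j$ and all the unprimed vertices. Fix an expression for it as a combination of $\rho_2$-hexagons in this family.

In this expression substitute a point $(x,y)\in Y_i\times Y_j$ for $(v_i',v'_j)$, and independent uniformly distributed points of the sets $Y_l$ for the $v_l$. All the hexagons become $\rho_1$-hexagons. Take expectations, integrate against $e$ over $Y_i\times Y_j$, and sum over $i,j$. We obtain a signed measure $F$ on hexagons. Since the vertices of each hexagon are distinct, $\|F\|=O(\|e\|)$. The contributions of the paths $\pi_i$ cancel because the two marginals of $e$ agree, so $\partial F=e$.
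\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
Take $\eta$ and $F_t$ from Proposition~\ref{prop:eta}, and view $F=\mu\otimes F_t$ as a measure on hexagons. Its density is bounded, and bounded away from zero on $\rho_1$-hexagons. As $\mu$ is invariant, $\partial F=z_t$. The density $z_t$ is continuous, and it is positive exactly on $E_1$.

Let $\theta>0$ be small and suppose that $\|z-z_t\|\leq\theta^2$. Let $F'$ be the restriction of $(1-\theta)F$ to the hexagons all of whose edges satisfy $z_t\geq\theta$. Then $\partial F'\leq z$, so $\ell=z-\partial F'$ is a nonnegative circulation which vanishes outside $E_{1+\kappa}$. Moreover $\|\ell\|\to0$ as $\theta\to0$, uniformly in $z$. Indeed, the edges with $0<z_t<\theta$ have coordinates in a shell of vanishing width along $\partial B_1$, and the projection of $H_\eps$ to any two coordinates is a submersion. So among the hexagons through a given edge, those having another edge in the shell have uniformly small volume.

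Random completion gives a positive measure $K\ell$ on hexagons with $\partial K\ell=\ell+e$, where $e$ is a circulation which vanishes outside $E_{\rho_4}$ and $\|e\|=O(\|\ell\|)$. By Lemma~\ref{lem:circ}, $e=\partial F''$ for a measure $F''$ on $\rho_1$-hexagons with $\|F''\|=O(\|\ell\|)$. For small $\theta$ we have $F''\leq F'$. Thus $F'+K\ell-F''$ is positive, and its image under $\partial$ is $z$.
\end{proof}

\section{Finite models}\label{sec:finite}

We now use Theorem~\ref{thm:hex} to approximate the action of $W$ on $Y$ uniformly by actions on finite sets.

Let $T\subset S$ and $\delta>0$. A \emph{$\delta$-model} of $W_T$ is a finite right $W_T$-set $\Omega$ together with a Borel partition $(Y_\omega)_{\omega\in\Omega}$ of $Y$ into sets of positive measure, such that for all $t\in T\cup\{1\}$ and $\omega\in\Omega$,
\[
\mu(Y_{\omega t})=\mu(Y_\omega)\qquad\text{and}\qquad d(xt,y)<\delta\quad\text{for all }x\in Y_\omega,\ y\in Y_{\omega t}.
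\]

\begin{theorem}\label{thm:model}
The group $W$ has a $\delta$-model for every $\delta>0$.
\end{theorem}

The proof is an induction along the splittings \eqref{eq:split}. As in \cite{Bow09}, and as in the gluing argument of \cite{Agol13}, a measure provides a real solution of some linear equations, and integer solutions provide finite actions.

Fix $s$ and $T$ as in \eqref{eq:split}, and a finite $W_T$-set $\Omega$. A \emph{weight system} on $\Omega$ consists of nonnegative functions $\nu$ on $\Omega$, $w$ on $\Omega^2$, and $F_t$ on $\Omega^6$ for $t\in T_6$, such that
\begin{equation}\label{eq:weights}
\begin{gathered}
\nu(\omega g)=\nu(\omega)=\sum_{\omega'}w(\omega,\omega'),\qquad w(\omega,\omega')=w(\omega',\omega)=w(\omega a,\omega'a),\\
w(\omega t,\omega')=\partial F_t(\omega,\omega')
\end{gathered}
\end{equation}
for all $g\in W_T$, $a\in T_2$ and $t\in T_6$. Here $\partial$ is defined as for $Y$.

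\begin{proposition}\label{prop:glue}
For every integral weight system there are a finite $W_{T\cup\{s\}}$-set $\Theta$ and a $W_T$-equivariant map $\pi\colon\Theta\to\Omega$ such that $|\pi^{-1}(\omega)|$ is a fixed positive multiple of $\nu(\omega)$, and $w(\pi(\xi),\pi(\xi s))>0$ for all $\xi\in\Theta$.
\end{proposition}

\begin{proof}
We first construct an action of $A$, using \eqref{eq:A}. In a set with an action of $s$ and a labelling $\pi$ by elements of $\Omega$, the \emph{type} of a point $\xi$ is the pair $(\pi(\xi),\pi(\xi s))$.

For each $(\omega,\omega')$ take $w(\omega,\omega')$ copies of the right $J$-set $J$, labelled by $\pi(a)=\omega a$ and $\pi(as)=\omega'a$ for $a\in W_{T_2}$. Let $\Xi$ be their disjoint union. Its labelling is $W_{T_2}$-equivariant, and by \eqref{eq:weights} it has $|J|\,w(\omega,\omega')$ points of type $(\omega,\omega')$.

For $t\in T_6$ and each $(\omega_0,\dots,\omega_5)$, take $\frac12|J|\,F_t(\omega_0,\dots,\omega_5)$ copies of $D_t$, labelled by
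\[
\pi\big((ts)^j\big)=\omega_j,\qquad\pi\big((ts)^jt\big)=\omega_jt .
\]
Let $\Xi_t$ be their disjoint union. Its labelling is $t$-equivariant. The twelve points of one copy have the types $(\omega_jt,\omega_{j+1})$ and $(\omega_{j+1},\omega_jt)$. By \eqref{eq:weights}, $\Xi_t$ also has $|J|\,w(\omega,\omega')$ points of type $(\omega,\omega')$. Since $s$ acts freely on both sets, there is an $s$-equivariant bijection $\Xi_t\to\Xi$ which preserves labels. These bijections define an action of $A$ on $\Xi$. The map $\pi\colon\Xi\to\Omega$ is $L$-equivariant, and its fibre over $\omega$ has $|J|\,\nu(\omega)$ points.

Let $\Omega'$ be the $W_T$-set consisting of $|J|\,\nu(\omega)$ copies of each orbit $\omega W_T$. All finite labels $m_{st}$, $s\neq t$, are even, so $W_T$ and $A$ are retracts of $W_{T\cup\{s\}}$. Hence there is a finite quotient $Q$ of $W_{T\cup\{s\}}$ such that the actions of $W_T$ on $\Omega$ and of $A$ on $\Xi$ factor through their images in $Q$. Consider the $W_T$-set $\Omega'\times Q$ and the $A$-set $\Xi\times Q$, with diagonal actions. The image of $L$ in $Q$ acts freely on both. Both map $L$-equivariantly to $\Omega$, with fibres of the same sizes. So they are isomorphic as $L$-sets over $\Omega$. Identifying them gives a set $\Theta$ with an action of $W_T*_LA$, and it has the stated properties.
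\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The trivial group has $\delta$-models for all $\delta$. Let $s\in S$ and $T=\{t:t<s\}$, and suppose that $W_T$ has $\delta$-models for all $\delta$. Given $\delta_0>0$, we construct a $\delta_0$-model of $W_{T\cup\{s\}}$.

Take $\eps$ and $\eta$ as in Theorem~\ref{thm:hex}, with $\eps$ so small that $d(x,xe^{\eps X})<\delta_0/2$ for all $x\in Y$ and $X\in B_2$. Let $w_0$ be the law of $(x,\,xse^{\eps X})$, where $x$ and $X$ are independent with laws $\mu$ and $\eta$. It has a continuous density, both its marginals are $\mu$, and $z_t(x,y)=w_0(xt,y)$. If $y=xse^{\eps X}$ and $a\in T_2$, then
\[
x=y\,s\,e^{\eps\sigma X}\qquad\text{and}\qquad ya=xa\,s\,e^{\eps\Ad(a)X}.
\]
As $\eta$ is symmetric, it follows that $w_0(x,y)=w_0(y,x)=w_0(xa,ya)$.

Next take a $\delta$-model $\Omega$ of $W_T$, where $\delta$ is very small compared with all previous choices. Identify the measure spaces $Y_\omega$ along each orbit with a single interval. This lifts the action on $\Omega$ to a measure-preserving action $x\mapsto x*g$ of $W_T$ on $Y$, defined almost everywhere, with $Y_\omega*g=Y_{\omega g}$. In particular $d(x*t,xt)<\delta$ for $t\in T$. Put
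\[
w(x,y)=\frac1{|W_{T_2}|}\sum_{a\in W_{T_2}}w_0(x*a,\,y*a).
\]
For $t\in T_6$, both marginals of the density $w(x*t,y)$ are $\mu$, so it is a circulation. As $\delta\to0$ it converges uniformly to $z_t$, and it eventually vanishes outside $E^t_{1+\kappa}$. By Theorem~\ref{thm:hex} it equals $\partial F_t$ for a positive measure $F_t$ on $Y^6$.

The images of $\mu$, $w$ and the $F_t$ under the map $Y\to\Omega$ form a weight system with $\nu(\omega)=\mu(Y_\omega)$. If $\delta$ is small enough, then
\begin{equation}\label{eq:support}
w(\omega,\omega')>0\quad\Longrightarrow\quad d(xs,y)<\delta_0\ \text{ for all }x\in Y_\omega,\ y\in Y_{\omega'} .
\end{equation}
The equations \eqref{eq:weights} are homogeneous and have integer coefficients, so weight systems form a rational polyhedral cone. Our system is therefore a finite combination, with positive coefficients, of integral weight systems. Each of these satisfies \eqref{eq:support}.

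Apply Proposition~\ref{prop:glue} to each of them, and let $\pi\colon\Theta\to\Omega$ be the disjoint union of the results. Giving a suitable constant mass to the points of each part, we get an invariant measure of full support on $\Theta$ whose image under $\pi$ is $\nu$. Subdivide each $Y_\omega$ into sets $Y_\xi$, $\xi\in\pi^{-1}(\omega)$, with these masses. This is a $\delta_0$-model of $W_{T\cup\{s\}}$: the condition for $s$ is \eqref{eq:support}, and the others are inherited from $\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Theorem~\ref{thm:model} will give a homomorphism from a finite-index subgroup of $W$ to $\Gamma$. To see that it is injective we use a simple form of the avalanche principle of Goldstein and Schlag \cite{GS01}. In this section $\|g\|$ is the operator norm of a matrix, and $\mathrm{gap}(g)\leq1$ is the ratio of its second singular value to its first.

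\begin{lemma}\label{lem:aval}
Let $0<c\leq1$. Suppose that $g_1,\dots,g_m\in\mathrm{GL}_n(\C)$ satisfy $\mathrm{gap}(g_i)\leq c^2/100$ and $\|g_ig_{i+1}\|\geq c\,\|g_i\|\,\|g_{i+1}\|$. Then $g_1\cdots g_m$ is not scalar.
\end{lemma}

\begin{proof}
Put $\theta=c^2/100$ and scale so that $\|g_i\|=1$. Let $u_i,v_i$ be unit vectors with $g_iv_i=u_i$. Then $\|g_i-u_iv_i^*\|\leq\theta$, so $|v_i^*u_{i+1}|\geq c-3\theta\geq c/2$. If $x$ is a unit vector with $\alpha=|v_i^*x|\geq c/4$, then $\alpha\leq|g_ix|\leq\alpha+\theta$, and for $i>1$
\[
|v_{i-1}^*g_ix|\geq\frac{c\alpha}{2}-\theta\geq\frac c4\,|g_ix| .
\]
Starting with $x=v_m$, we get $\|g_1\cdots g_m\|\geq(c/4)^m$. On the second exterior power the product has norm at most $\theta^m$. Hence $\mathrm{gap}(g_1\cdots g_m)\leq(16\theta/c^2)^m<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ is adjoint. Indeed, given two suitable subgroups of the image of $\Gamma$ in the adjoint group, we can lift the free one isomorphically and take the full preimage of the other. By Selberg's lemma we may also assume that $\Gamma$ is torsion-free.

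Let us check \eqref{eq:H1}. If $K<G$ is a maximal compact subgroup, then $\Gamma\backslash G$ is a principal $K$-bundle over the closed manifold $M=\Gamma\backslash G/K$. We have $H^1(M;\R)=0$ by the normal subgroup theorem \cite{Mar91}. The transgression $H^1(K;\R)\to H^2(M;\R)$ is injective, since it sends a nonzero class to the class of a nonzero invariant $2$-form, and invariant forms are harmonic. So $H^1(\Gamma\backslash G;\R)=0$. After replacing the factor $\mathrm{PSL}_n(\R)$ by $\PGL_n(\R)$ if necessary, we are in the setting of Section~\ref{sec:hex}.

Take a $\delta$-model $\Omega$ of $W$, with $\delta$ small, and choose points $x_\omega\in Y_\omega$. For $s\in S$ there is a unique element $\phi(\omega,s)\in G$ near $s$ such that
\[
x_\omega\,\phi(\omega,s)=x_{\omega s},
\]
and $\phi(\omega,s)\to s$ uniformly as $\delta\to0$. The product of these elements along a defining relator of $W$ is close to $1$ and fixes a point of $Y$, so it equals $1$. Thus $\phi$ extends to a cocycle $\Omega\times W\to G$. Fix $\omega\in\Omega$, and let $W'$ be a torsion-free finite-index subgroup of its stabiliser. Then $g\mapsto\phi(\omega,g)$ is a homomorphism from $W'$ to the stabiliser of $x_\omega$, which is a conjugate of $\Gamma$.

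We claim that this homomorphism is injective if $\delta$ is small enough. Let $o\in\HH^4$ be the standard base point. For $g\in W$, the matrix $g\oplus\mathrm{Id}$ has norm $e^{d(o,go)}$ and gap $e^{-d(o,go)}$. Since $W$ is convex cocompact, geodesic words give uniform quasi-geodesics in $\HH^4$. By the Morse lemma there is $c>0$ such that $\|gg'\|\geq2c\,\|g\|\,\|g'\|$ whenever the word length of $gg'$ is the sum of those of $g$ and $g'$. There is also $N$ such that $\mathrm{gap}(g)\leq c^2/200$ for all $g$ of length at least $N$.

Let $g\in W'$ have length at least $N$, and cut a geodesic word for $g$ into blocks of lengths between $N$ and $2N$. The cocycle identity writes the image of $\phi(\omega,g)$ in $G_1\subset\PGL_n(\C)$ as a product $g_1\cdots g_m$, where $g_i$ is close to the $i$th block. There are only finitely many possible blocks. So, for $\delta$ small independently of $g$, Lemma~\ref{lem:aval} applies and gives $\phi(\omega,g)\neq1$. The kernel is therefore finite, hence trivial.

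We have shown that $W'$ embeds in $\Gamma$. Let $H_1,H_2<W$ be the subgroups given by Proposition~\ref{prop:notHowson}, with $H_2$ virtually free. The groups $H_1\cap W'$ and $H_2\cap W'$ are finitely generated, and the second is torsion-free and virtually free, hence free. Their intersection has finite index in $H_1\cap H_2$, so it is not finitely generated.
\end{proof}

\end{document}
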